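# A mean–variance proof that PageRank recovers the stationary distribution of a corrupted Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaitonde and Mossel proved that PageRank, run on an adversarially corrupted Markov chain, approximately recovers the stationary distribution of the original chain. We give a half-page proof that bounds the mean and the variance of a single function. It uses nothing beyond the Cauchy–Schwarz and Hölder inequalities. The resulting bound is stronger than the original: it has no logarithmic factor, its constant is 2, and the restart probability does not depend on the restart distribution.

## 1. The theorem

### Setting

Let $\mathcal X$ be a finite set. Distributions are row vectors and functions are column vectors, so $\nu f=\sum_x\nu(x)f(x)$. The total variation distance is $d_{\rm TV}(\nu,\pi)=\max_{A\subseteq\mathcal X}|\nu(A)-\pi(A)|$.

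Let $P$ be a transition matrix on $\mathcal X$, not necessarily reversible, with stationary distribution $\pi$. All inner products and norms are taken with respect to $\pi$:
$$\langle f,g\rangle=\pi(fg),\qquad \|f\|_r=(\pi|f|^r)^{1/r},$$
with the usual meaning for $r=\infty$.

We are given a corrupted transition matrix $Q$ and a restart distribution $\mu$. The hypotheses are those of Gaitonde and Mossel [GM].

* **Spectral gap.** For some $0<\gamma\le1$, we have $\|Pv\|_2\le(1-\gamma)\|v\|_2$ whenever $\pi v=0$.
* **Corruption.** For some $\varepsilon>0$, we have $\sum_{x,y}\pi(x)\,|Q(x,y)-P(x,y)|\le\varepsilon$.
* **Smoothness.** We have $\mu(x)=h(x)\pi(x)$, where $\|h\|_p\le\beta$ for some $1<p\le\infty$.

Let $q\in[1,\infty)$ satisfy $1/p+1/q=1$. Note that $\beta\ge\|h\|_1=1$.

For $0<\delta\le1$, the *PageRank chain* [BP] restarts from $\mu$ with probability $\delta$ and otherwise moves according to $Q$. Its stationary distribution $\nu_\delta$ solves $\nu_\delta=\delta\mu+(1-\delta)\nu_\delta Q$. Iterating this equation gives its unique solution,
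$$\nu_\delta=\delta\sum_{t\ge0}(1-\delta)^t\mu Q^t. \tag{1}$$

### What was known

Classical perturbation bounds for stationary distributions, such as those of Schweitzer [S] and Mitrophanov [M], need every row of $Q-P$ to be small. Como and Fagnani [CF] allow large changes on a small set of rows, with bounds that depend on how quickly the chain enters and leaves that set. Under the hypotheses above, $Q$ may have absorbing states, so its own stationary distribution may be far from $\pi$.

The main theorem of [GM] (Theorem 1.4, made precise in Theorem 3.4) states that, for a suitable $\delta$,
$$d_{\rm TV}(\nu_\delta,\pi)=O\!\left(\sqrt{\frac{\beta\,\varepsilon^{1/q}}{\gamma}\,\log\frac{\beta\|h\|_\infty}{\varepsilon\gamma}}\right). \tag{2}$$

Theirs is the only earlier proof I know of. It compares both $\pi$ and $\nu_\delta$ with a third distribution, the PageRank distribution of the uncorrupted chain. Each comparison uses a telescoping lemma of Vial and Subramanian [VS] with its own time horizon. The first also needs a mixing estimate, and the second needs a coupling. Both need norm contraction for the time-reversed chain.

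### What is new

**Theorem.** *Under the three hypotheses above, for every $0<\delta\le1$,*
$$d_{\rm TV}(\nu_\delta,\pi)\le\sqrt\beta\,\Big(\frac\delta\gamma+\frac\varepsilon\delta\Big)^{1/q}. \tag{3}$$
*In particular, for $\delta=\min\{1,\sqrt{\varepsilon\gamma}\}$,*
$$d_{\rm TV}(\nu_\delta,\pi)\le2\sqrt{\beta\,(\varepsilon/\gamma)^{1/q}}\le2\sqrt{\frac{\beta\,\varepsilon^{1/q}}{\gamma}}. \tag{4}$$

This is (2) without the logarithm, for the same algorithm and under the same hypotheses. (That logarithm is at least $\log 2$ whenever $\varepsilon\le1/2$.)

The main contribution is the proof. It has no intermediate distribution, time reversal, mixing estimate, coupling, telescoping or time horizon. We regard the PageRank mass of a fixed set as a *function of the restart state*. This function takes values in $[0,1]$ whatever the adversary does, so the corruption hypothesis applies to it directly. We then estimate its mean and variance under $\pi$.

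The ingredients are classical. The function is the discounted value function of Markov decision theory [P]. Pairing a resolvent equation with its own solution is the standard energy estimate, used for example in [KV]. No result from these or any other source is needed below.

## 2. The proof

Fix $A\subseteq\mathcal X$ and put
$$u=\delta\sum_{t\ge0}(1-\delta)^tQ^t\mathbf 1_A .$$
Then $0\le u\le1$, and $\nu_\delta(A)=\mu u$ by (1). Also $u=\delta\mathbf 1_A+(1-\delta)Qu$. Subtracting $Pu$ from both sides gives
$$u-Pu=\delta(\mathbf 1_A-Pu)+e,\qquad\text{where } e=(1-\delta)(Q-P)u. \tag{5}$$
Since $|u|\le1$, the corruption hypothesis gives $\|e\|_1\le\varepsilon$.

**Mean.** Apply $\pi$ to (5). Since $\pi P=\pi$, we get $0=\delta(\pi(A)-\pi u)+\pi e$. Hence
$$|\pi u-\pi(A)|\le\varepsilon/\delta.$$

**Variance.** Let $v=u-\pi u$ and $\sigma=\|v\|_2$. The left side of (5) equals $v-Pv$. Pairing (5) with $v$ gives
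$$\gamma\sigma^2\le\langle v,v-Pv\rangle=\delta\langle v,\mathbf 1_A-Pu\rangle+\langle v,e\rangle\le\delta\sigma+\varepsilon .$$
The first inequality holds because $\langle v,Pv\rangle\le\sigma\|Pv\|_2\le(1-\gamma)\sigma^2$. The second holds because $|\mathbf 1_A-Pu|\le1$ and $|v|\le1$. Since $\delta\sigma\le\gamma\sigma^2/2+\delta^2/(2\gamma)$, we obtain
$$\sigma^2\le\delta^2/\gamma^2+2\varepsilon/\gamma .$$

**Conclusion.** The function $w=u-\pi(A)$ satisfies $|w|\le1$ and
$$\|w\|_2^2=\sigma^2+(\pi u-\pi(A))^2\le\frac{\delta^2}{\gamma^2}+\frac{2\varepsilon}\gamma+\frac{\varepsilon^2}{\delta^2}=\Big(\frac\delta\gamma+\frac\varepsilon\delta\Big)^2. \tag{6}$$
By Cauchy–Schwarz, then Hölder, then $|w|^{2q}\le w^2$,
$$\big(\nu_\delta(A)-\pi(A)\big)^2=(\mu w)^2\le\mu(w^2)=\langle h,w^2\rangle\le\beta\,\big(\pi|w|^{2q}\big)^{1/q}\le\beta\,\|w\|_2^{2/q}.$$
Together with (6), this proves (3).

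If $\varepsilon\gamma\le1$, substituting $\delta=\sqrt{\varepsilon\gamma}$ into (3) gives (4). Otherwise $\varepsilon/\gamma>1$ and (4) is trivial. $\qquad\blacksquare$

## 3. Complements

The proof of the main theorem is complete, and it does not depend on anything in this section.

### Further comparison with [GM]

1. The bound (4) does not involve $\|h\|_\infty$, which is not controlled by $\beta$ when $p<\infty$. In that range, (4) also improves the factor $\gamma^{-1/2}$ to $\gamma^{-1/(2q)}$.

2. The restart probability in [GM] depends on $\varepsilon,\gamma,\beta,p$ and $\|h\|_\infty$. Ours depends only on $\varepsilon$ and $\gamma$, so a single output satisfies (4) for all valid pairs $(\beta,p)$ at once.

3. The spectral gap entered only through the Poincaré inequality $\gamma\|v\|_2^2\le\langle v,v-Pv\rangle$ for $\pi v=0$. The theorem therefore holds under this weaker assumption, which allows periodic chains.

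4. Suppose that $|\mathcal X|=n$, that $\alpha\le n\pi(x)\le1/\alpha$ for all $x$, and that a fraction $\rho>0$ of the rows is changed arbitrarily. Take $\mu$ uniform, $p=\infty$, $\beta=1/\alpha$ and $\varepsilon=2\rho/\alpha$. Then (4) gives error at most $\alpha^{-1}\sqrt{8\rho/\gamma}$. This is [GM, Theorem 1.1 and Corollary 3.5] without logarithms.

### The estimate (6) gives the exact rate for PageRank

**Proposition.** *Let $\kappa=\min\{1/2,1/q\}$ and $0<\varepsilon\le\gamma/50$.*

*(a) For $\delta=\sqrt{\varepsilon\gamma}$, we have $d_{\rm TV}(\nu_\delta,\pi)\le2\beta(\varepsilon/\gamma)^\kappa$.*

*(b) There is a three-state instance with $\beta=2$ in which $d_{\rm TV}(\nu_\delta,\pi)\ge\frac14(\varepsilon/\gamma)^\kappa$ for every $0<\delta\le1$.*

*Proof.* (a) By Hölder, $|\mu w|\le\beta\|w\|_q$. If $q\le2$, then $\|w\|_q\le\|w\|_2$. If $q\ge2$, then $\|w\|_q\le\|w\|_2^{2/q}$ because $|w|\le1$. In both cases (6) gives $|\mu w|\le\beta(4\varepsilon/\gamma)^\kappa\le2\beta(\varepsilon/\gamma)^\kappa$.

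(b) Put $\eta=\varepsilon/(2\gamma)\le1/100$. On the states $a,b,c$, let
$$\pi=(\tfrac12,\ \tfrac12-\eta,\ \eta),\qquad P=(1-\gamma)I+\gamma\mathbf 1\pi .$$
The spectral gap is $\gamma$. Obtain $Q$ from $P$ by making $c$ absorbing. This corruption has size $2\gamma\eta(1-\eta)\le\varepsilon$. Since $0.4\,\eta^\kappa\ge\frac14(\varepsilon/\gamma)^\kappa$, it suffices to show that the error is at least $0.4\,\eta^\kappa$.

*Case $q\ge2$.* Let $\theta=\eta^{1/q}$ and $\mu=(1-\theta)\pi+\theta\,(0,0,1)$. Then $\|h\|_p\le1+\theta\eta^{-1/q}=2$. Since $c$ is absorbing, (1) gives
$$\nu_\delta(c)-\pi(c)\ge\mu(c)-\pi(c)=(1-\eta)\eta^{1/q}\ge0.4\,\eta^\kappa.$$

*Case $q<2$.* Let $\mu=(1,0,0)$, so that $\|h\|_p\le2$. With $s=(1-\delta)\gamma/\delta$, the stationarity equations at $b$ and $c$ read
$$(1+s)\,\nu_\delta(b)=s\,\pi(b)\,(1-\nu_\delta(c)),\qquad \nu_\delta(c)=s\eta\,(1-\nu_\delta(c)).$$
If $s\le\eta^{-1/2}$, the first gives
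$$\pi(b)-\nu_\delta(b)\ge\frac{\pi(b)}{1+s}\ge\frac{0.49\sqrt\eta}{1+\sqrt\eta}\ge0.4\sqrt\eta.$$
If $s>\eta^{-1/2}$, the second gives
$$\nu_\delta(c)-\pi(c)=\frac{s\eta}{1+s\eta}-\eta\ge\frac{\sqrt\eta}{1+\sqrt\eta}-\eta\ge0.4\sqrt\eta.\qquad\blacksquare$$

### Near-linear error

The first open question in [GM] asks whether error nearly linear in $\varepsilon/\gamma$ is possible when $p=\infty$. By part (b), PageRank cannot achieve this with any choice of $\delta$. Running $Q$ for a fixed number of steps does achieve it, by the standard telescoping identity
$$\mu Q^T-\mu P^T=\sum_{t=0}^{T-1}\mu P^t(Q-P)Q^{T-1-t}.$$

Indeed, $\mu\le\beta\pi$ implies $\mu P^t\le\beta\pi$. So each summand, applied to $\mathbf 1_A$, has absolute value at most $\beta\varepsilon$. Moreover,
$$|(\mu P^T)(A)-\pi(A)|\le\beta\,\|P^T(\mathbf 1_A-\pi(A))\|_2\le\beta(1-\gamma)^T .$$
For $\varepsilon<\gamma$ and $T=\lceil\gamma^{-1}\ln(\gamma/\varepsilon)\rceil$, these two bounds give
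$$d_{\rm TV}(\mu Q^T,\pi)\le\frac{\beta\varepsilon}{\gamma}\Big(2+\ln\frac\gamma\varepsilon\Big).$$
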